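\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\hP}{\widehat{\mathbb P}}

\begin{document}

\title{Extinction probabilities of the super-critical Multitype Bisexual Galton-Watson Branching Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
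\maketitle

\begin{abstract}
We determine the asymptotic behaviour of the extinction probability of a super-critical bisexual Galton-Watson branching process started from a large population. For general super-additive mating functions and any number of types, its exponential rate is the unique positive solution of an explicit fixed point equation. For piecewise linear mating functions, which include monogamy and polygamy, we obtain an asymptotic equivalent. In Daley's monogamous model with a fair sex ratio, the extinction probability exceeds that of the female line by a power of the initial size, with an explicit exponent. We also prove that the process conditioned on extinction is sub-critical and, if irreducible and aperiodic, has a Yaglom limit. No moment beyond the first is assumed.
\end{abstract}

\section{Introduction}

A classical Galton-Watson process started from $k$ individuals dies out with probability $s^k$, where $s$ is the smallest fixed point of the offspring generating function. We look for the counterpart of this formula for the bisexual Galton-Watson branching process (bGWbp) of Daley~\cite{Daley}, in which individuals must form couples to reproduce, so that lines of descent are not independent. For super-additive mating, it is known when extinction is certain: this is decided by the position of an eigenvalue $\lambda^*$ relative to $1$ (see~\cite{DHT} for one type and~\cite{FVZ1} for several). The quasi-limiting behaviour for $\lambda^*<1$ was studied by Fritsch, Villemonais and Zalduendo~\cite{FVZ2}. We refer to~\cite{Hull} for a survey and to~\cite{GMY,Shklyaev} for recent work.

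Much less is known about the value of the extinction probability when $\lambda^*>1$. Daley, Hull and Taylor~\cite{DHT} computed it numerically. They noticed that, under promiscuous mating, it seems to be asymptotically proportional to the extinction probability of the female line. Alsmeyer and R\"osler bounded this ratio~\cite{AR1} and later proved that it need not converge~\cite{AR2}. Their analysis rests on a special feature of promiscuous mating: the process coincides with a classical one until a generation contains no male. For other two-sex mating functions, monogamy included, we know of no earlier equivalent and of no formula for the exponential rate. In this paper we find the rate for general super-additive mating, and an equivalent for piecewise linear mating.

We work in the setting of~\cite{FVZ1,FVZ2}. Write $\N=\{0,1,\dots\}$, and let $p,q\geq1$ be the numbers of types of couples and of individuals. The model is given by a mating function $\xi:\N^q\to\N^p$ and by integrable random vectors $V_1,\dots,V_p$ in $\N^q$, whose means are the rows of a matrix $\mathbb V$ with no zero column. Each of the $Z_{n-1,l}$ couples of type $l$ in generation $n-1$ independently gives birth to a copy of $V_l$. The total offspring is $W_n$, and $Z_n=\xi(W_n)$. We denote by $\P_z$ the law of the process started from $z$ and by $T$ the hitting time of $0$. Our object of study is
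\[
u(z)=\P_z(T<\infty).
\]
Populations are row vectors, $|\cdot|$ is the $\ell^1$-norm, $(e_l)$ is the canonical basis and $\1=(1,\dots,1)$. Inequalities between vectors, strict or not, hold in every coordinate, and $0\cdot\infty=0$. The letters $c,C$ denote positive constants which may change from line to line, and $a\asymp b$ means $ca\leq b\leq Ca$.

\medskip\noindent\textbf{Assumption~(S).} For all $w,w'\in\N^q$, $\xi(w+w')\geq\xi(w)+\xi(w')$ and $|\xi(w)|\leq C|w|$.

\medskip\noindent\textbf{Assumption~(P).} The map $\mathfrak M(z)=\lim_k\xi(\lfloor kz\mathbb V\rfloor)/k$ is primitive: all its iterates of large enough order send $\R_+^p\setminus\{0\}$ into $(0,\infty)^p$.

\medskip We use two results of~\cite{FVZ1} which hold under these assumptions. First, under $\P_{kz}$, $Z_n/k$ converges in probability to $\mathfrak M^n(z)$ as $k\to\infty$. Second, there exists $\lambda^*>0$ such that, for every $z\neq0$, $(\lambda^*)^{-n}\mathfrak M^n(z)$ converges to a vector of $(0,\infty)^p$. We also ask that a whole generation may fail to mate, which is the case if each couple may be childless.

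\medskip\noindent\textbf{Assumption~(D).} For all $z\in\N^p$, $\P_z(Z_1=0)\geq e^{-C|z|}$.

\medskip For $b\in[0,\infty]^q$, set $\psi_l(b)=-\log\E(e^{-b\cdot V_l})$. For $J:\N^p\to[0,\infty]$ with $J(0)=0$, define
\[
\T J(z)=\inf\big\{z\cdot\psi(b):\ b\in[0,\infty]^q,\ \ b\cdot w\geq J(\xi(w))\ \text{ for all }w\in\N^q\big\}.
\]
Let $J_0$ be the function equal to $0$ at the origin and to $\infty$ elsewhere. Our first result, proved in Section~\ref{sec:rate}, shows that $\T$ plays the role of the generating function.

\begin{theorem}\label{thm:rate}
Assume (S), (P), (D) and $\lambda^*>1$. For all $z\in\N^p$, the limit
\[
I(z)=\lim_{k\to\infty}-\frac1k\log u(kz)
\]
exists and $u(z)\geq e^{-I(z)}$. The function $I$ is the only solution of $\T J=J$ such that $J(0)=0$ and $\inf_{z\neq0}J(z)/|z|>0$. Moreover, there exists $\gamma<1$ such that $0\leq\T^nJ_0(z)-I(z)\leq C\gamma^n|z|$ for all $n\geq1$ and all $z$.
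\end{theorem}

When $p=1$, this says that $u(k)=s^ke^{o(k)}$, where $s$ is the only solution in $(0,1)$ of
\[
s=\sup\big\{\E(s^{a\cdot V_1}):\ a\in[0,\infty]^q,\ a\cdot w\geq\xi(w)\text{ for all }w\big\}.
\]
For instance, let $V_1=(V^{\rm f},V^{\rm m})$ count daughters and sons. For the harmonic mean $\xi(x,y)=\lfloor 2xy/(x+y)\rfloor$, the supremum reduces to $a=(2t^2,2(1-t)^2)$, $t\in[0,1]$. For promiscuous mating $\xi(x,y)=x\min(1,y)$, it reduces to $a=(1,0)$ and $a=(0,\infty)$.

\medskip We now go beyond the exponential scale, for piecewise linear mating functions.

\medskip\noindent\textbf{Assumption~(PL).} There are finite sets $\A_1,\dots,\A_p\subset\N^q$ such that $\xi_i(w)=\min_{a\in\A_i}a\cdot w$. Let $\A$ be the set of $q\times p$ matrices whose $i$-th column belongs to $\A_i$ for every $i$. For all $l$, $i$, $A\in\A$, $a\in\A_i$ and $a'\in\A_i\setminus\{a\}$,
\[
\P(V_lA=0)>0,\qquad\P(a\cdot V_l>0)>0,\qquad\P(a\cdot V_l\neq a'\cdot V_l)>0.
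\]

Assumption (PL) implies (S), (P) and (D). The form required of $\xi$ is that of perfect fidelity $\min(x,y)$, of polygamy $\min(x,dy)$ with $d\in\N$, and of their multitype versions. By K\H{o}nig's theorem, it is also that of a maximum matching between classes of females and males subject to compatibility constraints.

A matrix $A\in\A$ specifies a limiting resource for each type of couple, for example the sex in short supply. To a finite non-empty word $\sigma=A_1\cdots A_n$, of length $|\sigma|=n$, we attach the \emph{asexual} process $Z^\sigma$ in which the rule $Z_j=\xi(W_j)$ is replaced by $Z_j=W_jA_j$. Let $F_A(\eta)=\psi(A\eta)$ for $\eta\in(0,\infty)^p$, and let $M_A(\eta)$ be the Jacobian matrix of $F_A$. Define vectors $\eta_\sigma,v_\sigma\in(0,\infty)^p$ by
\[
(\eta_A)_l=-\log\P(V_lA=0),\quad v_A=\1,\qquad\eta_{A\sigma}=F_A(\eta_\sigma),\quad v_{A\sigma}=M_A(\eta_\sigma)v_\sigma .
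\]
Thus $e^{-z\cdot\eta_\sigma}=\P_z(Z^\sigma_n=0)$, and $z\cdot v_\sigma$ is the mean of $|Z^\sigma_{n-1}|$ given this event. The next theorem, proved in Section~\ref{sec:order}, gives $u$ explicitly up to a bounded factor.

\begin{theorem}\label{thm:order}
Assume (PL) and $\lambda^*>1$. Let $m$ be a large enough integer and $\chi(t)=\min(1,t)^m$. Then, uniformly in $z\in\N^p\setminus\{0\}$,
\[
u(z)\asymp N(z):=\sum_\sigma e^{-z\cdot\eta_\sigma}\chi(z\cdot v_\sigma),
\]
where the sum is over all finite non-empty words. In particular, $I(z)=\inf_\sigma z\cdot\eta_\sigma$ and $e^{-I(z)}\leq u(z)\leq C|z|^me^{-I(z)}$.
\end{theorem}

The bounded factor is governed by a single function, which describes the last generations before extinction. Let $\A^{-\N}$ be the set of left-infinite words, with the product topology. For each finite word $\sigma$, choose any $\bar\sigma\in\A^{-\N}$ which ends with $\sigma$. The following result is proved in Section~\ref{sec:equiv}.

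\begin{theorem}\label{thm:equiv}
In the setting of Theorem~\ref{thm:order}, there exist $\varepsilon>0$ and a continuous function $\omega:\A^{-\N}\times(0,\infty)\to\R$, with $|\omega(\cdot,t)|\leq C\chi(t)$, such that
\[
u(z)=\big(1+O(|z|^{-\varepsilon})\big)\sum_\sigma e^{-z\cdot\eta_\sigma}\,\omega(\bar\sigma,z\cdot v_\sigma)\qquad\text{as }|z|\to\infty.
\]
\end{theorem}

The equivalent takes a simple form when the same matrices are optimal for all initial states.

\medskip\noindent\textbf{Assumption~(O).} There exists $\eta^*\in(0,\infty)^p$ such that $\A^*=\{A\in\A:F_A(\eta^*)=\eta^*\}$ is not empty, $F_A(\eta^*)>\eta^*$ for $A\notin\A^*$, and the matrices $M_A(\eta^*)$, $A\in\A^*$, are proportional to one another.

\medskip This is automatic under (PL) when $p=1$ and $\lambda^*>1$. Indeed, each $\E(s^{a\cdot V_1})$, $a\in\A_1$, then has a unique fixed point $s_a\in(0,1)$, and we take $e^{-\eta^*}=\max_as_a$. Under (O), let $\rho_A$ be the Perron eigenvalue of $M_A(\eta^*)$ for $A\in\A^*$, and let $v>0$ be their common right eigenvector. We write $\hP_z=\P_z(\,\cdot\mid T<\infty)$. The next theorem is proved in Section~\ref{sec:explicit}.

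\begin{theorem}\label{thm:explicit}
Assume (PL), (O) and $\lambda^*>1$. Then $\rho_A<1$ for all $A\in\A^*$. Let $\delta\geq0$ be the solution of $\sum_{A\in\A^*}\rho_A^\delta=1$. There exists a positive continuous function $\Pi$, admitting each $\log\rho_A$ as a period, such that
\[
u(z)\sim e^{-z\cdot\eta^*}\,(z\cdot v)^\delta\;\Pi\big(\log(z\cdot v)\big)\qquad\text{as }|z|\to\infty.
\]
In addition, for all $n\geq1$ and $A_1,\dots,A_n\in\A^*$,
\begin{equation}\label{eq:iid}
\hP_z(Z_j=W_jA_j\text{ for }1\leq j\leq n)\xrightarrow[|z|\to\infty]{}\rho_{A_1}^\delta\cdots\rho_{A_n}^\delta.
\end{equation}
\end{theorem}

Note that $\Pi$ is constant if two of the $\log\rho_A$ are incommensurable. Taking $p=1$ and $\A_1=\{(1,0),(0,d)\}$, we obtain the following for Daley's model.

\begin{corollary}
Let $\xi(x,y)=\min(x,dy)$ with $d\geq1$ an integer. Assume that $V^{\rm f}$ and $dV^{\rm m}$ have means larger than $1$, that each vanishes with positive probability, and that they are not almost surely equal. Let $G_1,G_2$ be their generating functions, $s_1,s_2$ their fixed points in $(0,1)$, and $s=\max(s_1,s_2)$. Then
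\[
u(k)\sim s^kk^\delta\,\Pi(\log k),
\]
where $\delta=0$ if $s_1\neq s_2$, and $G_1'(s)^\delta+G_2'(s)^\delta=1$ if $s_1=s_2$. The function $\Pi$ is positive and continuous, and has period $|\log G_i'(s)|$ for each $i$ such that $s_i=s$.
\end{corollary}

\begin{remark}
Under monogamy, if the two sexes have the same offspring law, then $\delta=\log2/|\log G_1'(s)|$. The ratio $u(k)/s^k$ considered in~\cite{DHT,AR1,AR2} for promiscuous mating thus grows here like a power of $k$. For independent Poisson numbers of daughters and sons with mean $1.2$, one finds $s\approx0.686$ and $\delta\approx3.57$. By~\eqref{eq:iid}, in a large population bound for extinction, the limiting sex of each generation is asymptotically chosen by a fair coin.

The same holds with $p$ types, $\xi_i=\min(x_i,y_i)$ and sexes assigned by fair coins, provided each type of couple can have children of each type. All $2^p$ matrices then belong to $\A^*$ and have the same $\rho_A=\rho$, so that $\delta=p\log2/|\log\rho|$.
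\end{remark}

Our last theorem concerns the quasi-limiting behaviour in the super-critical regime. Its sub-critical counterpart in~\cite{FVZ2} requires a continuity assumption on $\mathfrak M$ and a polynomial moment whose order depends on the survival rate. Neither is needed here.

\begin{theorem}\label{thm:cond}
Assume (S), (P), (D) and $\lambda^*>1$. There exists $\gamma<1$ such that $\hE_z|Z_n|\leq C\gamma^n|z|$ for all $n$ and $z$. If moreover $Z$ is irreducible and aperiodic on $\N^p\setminus\{0\}$, then there exist a probability measure $\nu$ and $\gamma'<1$ such that, for all $z\neq0$,
\[
\big\|\P_z(Z_n\in\cdot\mid n<T<\infty)-\nu\big\|_{TV}\leq C_z(\gamma')^n,\quad\forall n\geq0.
\]
\end{theorem}

Theorems~\ref{thm:rate} and~\ref{thm:cond} both rest on the following Lyapunov property of $u$ itself.

\begin{proposition}\label{prop:lyap}
Assume (S), (P), (D) and $\lambda^*>1$. There exists $n_1\geq1$ such that, for all $z\in\N^p$,
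\[
u(z)\leq Ce^{-c|z|}\qquad\text{and}\qquad\E_z\big(u(Z_{n_1})^{1/2}\big)\leq Ce^{-c|z|}u(z)^{1/2}.
\]
\end{proposition}

\begin{remark}
For mating functions which do not satisfy (PL), we obtain only the exponential rate. We have no closed form for $\omega$ or $\Pi$, and we do not decide when $\Pi$ is non-constant.
\end{remark}

\begin{remark}
The exponential tilting used below is the classical duality between super-critical and sub-critical processes~\cite{AN}, which also underlies~\cite{AR1,AR2}. Fixed point equations with a maximum over offspring laws occur for controlled branching processes~\cite{Pliska}. Log-periodic factors are familiar from the harmonic sums of the analysis of algorithms~\cite{FGD}. The key observation here is Lemma~\ref{lem:overlap}: on exponential functions, the kernel of $Z$ is almost exactly the \emph{sum} of the asexual kernels.
\end{remark}

Section~\ref{sec:lyap} contains the proofs of Proposition~\ref{prop:lyap} and Theorem~\ref{thm:cond}. In Section~\ref{sec:rate}, we prove a large deviation estimate for super-additive functionals and deduce Theorem~\ref{thm:rate}. Theorems~\ref{thm:order}, \ref{thm:equiv} and~\ref{thm:explicit} are proved in Sections~\ref{sec:order}, \ref{sec:equiv} and~\ref{sec:explicit}. They use an elementary fluctuation estimate, which is given in the Appendix.

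\section{Proof of Proposition~\ref{prop:lyap} and Theorem~\ref{thm:cond}}
\label{sec:lyap}

By (S), the process started from $z+z'$ dominates the sum of independent copies started from $z$ and $z'$. Hence the non-negative functions
\[
U(z)=-\log u(z),\qquad U_n(z)=-\log\P_z(Z_n=0)
\]
are super-additive, and so non-decreasing. By (D), $U(z)\leq C|z|$ and, almost surely, either $T<\infty$ or $|Z_n|\to\infty$.

\begin{proof}[Proof of Proposition~\ref{prop:lyap}]
Since $\lambda^*>1$, there exists $n_1$ such that $\mathfrak M^{n_1}(e_l)\geq9p\1$ for all $l$. By the law of large numbers, there exists $k_0$ such that $\P_{k_0e_l}(Z_{n_1}\geq8pk_0\1)\geq3/4$ for all $l$. Let $|z|\geq pk_0$ and let $z_l$ be the largest coordinate of $z$. The process dominates a sum of $\lfloor z_l/k_0\rfloor\geq|z|/(2pk_0)$ independent copies started from $k_0e_l$. By Hoeffding's inequality, at least half of them exceed $8pk_0\1$ at time $n_1$, outside an event of probability $e^{-c|z|}$. Therefore the event $B=\{Z_{n_1}\geq2|z|\1\}$ satisfies $\P_z(B^c)\leq Ce^{-c|z|}$ for all $z$.

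Applying this at times $0,n_1,2n_1,\dots$ gives $u(z)\leq C\sum_{j\geq0}e^{-c2^j|z|}\leq Ce^{-c|z|}$ for $z\neq0$. On $B$ we have $Z_{n_1}\geq z+|z|\1$, so $u(Z_{n_1})\leq u(z)u(|z|\1)\leq Ce^{-c|z|}u(z)$. On $B^c$, the Cauchy-Schwarz inequality and $\E_zu(Z_{n_1})=u(z)$ give
\[
\E_z\big(u(Z_{n_1})^{1/2};B^c\big)\leq u(z)^{1/2}\P_z(B^c)^{1/2}.\qedhere
\]
\end{proof}

We now prove Theorem~\ref{thm:cond}. Under $\hP_z$, $Z$ is a Markov chain and $\hE_zg(Z_n)=\E_z((ug)(Z_n))/u(z)$.

\medskip\noindent\textit{Step 1. Decay of the mean.} Since $\hE_ze^{U(Z_1)}=e^{U(z)}$, Jensen's inequality shows that $U(Z_n)$ is a $\hP_z$-supermartingale. So is $H(Z_n)$, where $H(z)=U(z)+\1_{z\neq0}\asymp|z|$. Proposition~\ref{prop:lyap} can be written as
\begin{equation}\label{eq:drift}
\hE_z\big(e^{U(Z_{n_1})/2}\big)\leq Ce^{-c|z|}e^{U(z)/2}.
\end{equation}
By Jensen's inequality again, $\hE_zH(Z_{n_1})\leq H(z)-c|z|$ outside a finite set. For $z\neq0$ in this finite set, $\hE_zH(Z_{n_1})\leq H(z)-\hP_z(Z_1=0)<H(z)$. Hence $\hE_zH(Z_{n_1})\leq(1-c)H(z)$ for all $z$, and the first assertion follows by iteration.

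\medskip\noindent\textit{Step 2. The Yaglom limit.} We use Theorem~2.1 of~\cite{CV}, combined with Proposition~A.1 of~\cite{FVZ2} as in Section~5 of the latter, in the following form. Let $Q$ be an irreducible aperiodic sub-Markov kernel on a countable set, and let $\theta_0=\sup\{\theta>0:\liminf_n\theta^{-n}Q^n1(z)>0\}$. Suppose that $Q\varphi\leq\theta_1\varphi+C\1_K$ for some $\varphi\geq1$, some finite set $K$ and some $\theta_1\in(0,\theta_0)$. Then there exist $\nu$ and $\gamma'<1$ such that $\|\mu Q^n/\mu Q^n1-\nu\|_{TV}\leq C_\mu(\gamma')^n$ whenever $\mu(\varphi)<\infty$ and $\mu(K)>0$.

Let $Q$ be the kernel of $Z$ under $\hP$, restricted to $\N^p\setminus\{0\}$. By irreducibility $\theta_0>0$, and we fix $\theta_1\in(0,\theta_0)$. The function $g=u^{-1/2}$ satisfies $Qg\leq g$ by Jensen's inequality, and $Q^{n_1}g\leq Ce^{-c|z|}g$ by~\eqref{eq:drift}. So $\varphi=\sum_{j<n_1}\theta_1^{-j}Q^jg$ satisfies
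\[
Q\varphi=\theta_1\big(\varphi-g+\theta_1^{-n_1}Q^{n_1}g\big)\leq\theta_1\varphi
\]
outside a finite non-empty set $K$. We conclude by taking $\mu$ proportional to $Q^j(z,\cdot)$, with $j$ such that $Q^j(z,K)>0$.

\section{A large deviation estimate for super-additive functionals and application to the bGWbp}
\label{sec:rate}

\subsection{General setting}

The proof of the next lemma adapts the covering argument of Cram\'er's upper bound~\cite{DZ}. Infinite coefficients are allowed in order to handle functionals which are discontinuous at the boundary of the orthant.

\begin{lemma}\label{lem:ld}
Let $\Gamma:\N^q\to[0,\infty]$ with $\Gamma(0)=0$, and let $\mathcal B$ be the set of $b\in[0,\infty]^q$ such that $b\cdot w\geq\Gamma(w)$ for all $w$. Then $-\log\E_z(e^{-\Gamma(W_1)})\leq\inf_{b\in\mathcal B}z\cdot\psi(b)$. If $\Gamma$ is super-additive, then
\[
\lim_{k\to\infty}-\frac1k\log\E_{kz}\big(e^{-\Gamma(W_1)}\big)=\inf_{b\in\mathcal B}z\cdot\psi(b).
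\]
\end{lemma}

\begin{proof}
The inequality follows from $\E_z(e^{-b\cdot W_1})=e^{-z\cdot\psi(b)}$, and it gives one half of the limit. Let $\Gamma$ be super-additive. By Fekete's lemma,
\[
\bar\Gamma(x)=\lim_{r\to\infty}\Gamma(\lfloor rx\rfloor)/r=\sup_{r>0}\Gamma(\lfloor rx\rfloor)/r
\]
exists for $x\in\R_+^q$. This function is non-decreasing, homogeneous and super-additive, and it dominates $\Gamma$.

For each $x$ there exists $b^x\in\mathcal B$ with $b^x\cdot x=\bar\Gamma(x)$. If $x=0$ or $\bar\Gamma(x)=\infty$, take all coordinates of $b^x$ infinite. Otherwise, $\bar\Gamma$ is finite and concave on the face of $\R_+^q$ which contains $x$ in its relative interior. Take a supergradient at $x$ within this face, and set the remaining coordinates to $\infty$.

Fix $K\geq1$ and $\varepsilon>0$, and let $\beta^x$ be $b^x$ with coordinates truncated at $K$. Choose $\theta\in(0,1)$ with $\theta\beta^x\cdot x\geq\beta^x\cdot x-\varepsilon$. The set
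\[
O_x=\{y\in\R_+^q:\ y\geq\theta x,\ \beta^x\cdot y\leq\beta^x\cdot x+\varepsilon\}
\]
is a neighbourhood of $x$ in $\R_+^q$. For $k$ large and $w\in kO_x\cap\N^q$,
\[
\Gamma(w)\geq\Gamma(\lfloor k\theta x\rfloor)\geq k(\theta\beta^x\cdot x-\varepsilon)\geq\beta^x\cdot w-3\varepsilon k.
\]
Let $W'\leq W_1$ be the offspring of those couples which have at most $K$ children. Under $\P_{kz}$, $W'/k$ lies in the compact set $\{|y|\leq K|z|\}$, which is covered by finitely many $O_x$. Summing over these, we get for large $k$
\[
\E_{kz}\big(e^{-\Gamma(W_1)}\big)\leq e^{3\varepsilon k}\sum_x\E_{kz}\big(e^{-\beta^x\cdot W'}\big)
\leq e^{3\varepsilon k}\sum_x\prod_l\Big(e^{-\psi_l(b^x)}+e^{-K}+\P(|V_l|>K)\Big)^{kz_l}.
\]
Bound each product by its supremum over $b\in\mathcal B$, then let $k\to\infty$, $\varepsilon\to0$ and $K\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

For $J:\N^p\to[0,\infty]$ with $J(0)=0$, set $\mathcal LJ(z)=-\log\E_z(e^{-J(Z_1)})$. If $J$ is super-additive, set $\bar J(z)=\lim_kJ(kz)/k=\sup_kJ(kz)/k$. Thus $I=\bar U$ exists and $U\leq I$. By Proposition~\ref{prop:lyap}, $I(z)\geq c|z|$.

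Lemma~\ref{lem:ld} with $\Gamma=J\circ\xi$ gives $\mathcal LJ\leq\T J$ for every $J$, and $\overline{\mathcal LJ}=\T J$ for super-additive $J$. In the latter case we also have $\T J=\T\bar J$. Indeed $\bar J\geq J$, and any $b$ admissible for $J$ satisfies $b\cdot w\geq J(\xi(kw))/k\geq J(k\xi(w))/k$ for all $k$. Since $\mathcal LU=U$, $\mathcal LU_n=U_{n+1}$ and $U_0=J_0$, we obtain
\[
\T I=I\qquad\text{and}\qquad\T^nJ_0=\bar U_n.
\]
By (D), Jensen's inequality and Theorem~\ref{thm:cond},
\[
\P_z(Z_{n+1}=0)\geq\E_z\big(u(Z_n)e^{-C|Z_n|}\big)=u(z)\hE_z\big(e^{-C|Z_n|}\big)\geq u(z)e^{-C\gamma^n|z|}.
\]
So $0\leq U_n-U\leq C\gamma^n|z|$ for $n\geq1$, and the same bounds hold for $\bar U_n-I$.

Finally, let $J=\T J$ with $J(0)=0$ and $J(z)\geq c|z|$. As $\T$ is monotone and $J\leq J_0$, we have $J\leq\lim_n\T^nJ_0=I$. Conversely, $\mathcal LJ\leq J$ gives $\E_z(e^{-J(Z_n)})\geq e^{-J(z)}$. The left-hand side tends to $u(z)$, because $Z$ either dies out or tends to infinity. Hence $U\leq J$. Since $J=\T J$ is homogeneous, $I\leq J$.

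\section{Proof of Theorem~\ref{thm:order}}
\label{sec:order}

From now on we assume (PL) and $\lambda^*>1$. We construct a super-harmonic and a sub-harmonic function which are both comparable to $N$. Let $P$ be the transition kernel of $Z$, and set
\[
P_Ag(z)=\E_zg(W_1A),\qquad R=\sum_{A\in\A}P_A,\qquad f_\eta(z)=e^{-z\cdot\eta}.
\]

Since $\xi(w)\leq wA$ for all $A$, the process $Z^\sigma$ dominates $Z$. Hence $u\geq f_{\eta_\sigma}$, and so $z\cdot\eta_\sigma\geq I(z)\geq c|z|$. Also $\eta_{A\sigma}<\eta_A$. All the $\eta_\sigma$ therefore lie in a box $\mathcal K=[c,C]^p$, which we choose to contain $\eta^*$ when (O) is assumed. The estimates below are uniform in $A\in\A$, in $\eta\in\mathcal K$ and in the word $\sigma$.

Let $X_l$ have the tilted law $\P(V_lA=x)e^{-x\cdot\eta+F_A(\eta)_l}$. Under $\E_z^{A,\eta}$, let $S$ be the sum of independent vectors, $z_l$ of which are distributed as $X_l$. Then
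\begin{equation}\label{eq:tilt}
P_A(f_\eta g)(z)=f_{F_A(\eta)}(z)\,\E_z^{A,\eta}g(S).
\end{equation}
The mean of $X_l$ is the $l$-th row of $M_A(\eta)$, whose entries are positive by (PL). The number $(F_A(\eta)-M_A(\eta)\eta)_l$ is the relative entropy of $X_l$ with respect to $V_lA$. It is positive because $V_lA\eta$ is not constant. By compactness, there exists $\kappa<1$ such that
\begin{equation}\label{eq:M}
c\leq M_A(\eta)_{li}\leq C,\qquad M_A(\eta)\eta\leq\kappa F_A(\eta).
\end{equation}
By induction on the length of $\sigma$, this gives $v_\sigma\leq C\kappa^{|\sigma|}\eta_\sigma$, and
\begin{equation}\label{eq:v}
(v_\sigma)_l\asymp|v_\sigma|\asymp|v_{A\sigma}|,\qquad c^{|\sigma|}\leq|v_\sigma|\leq C\kappa^{|\sigma|}.
\end{equation}
The $X_l$ have uniformly bounded exponential moments. With $\bar S=zM_A(\eta)$, the Marcinkiewicz-Zygmund inequality gives $\E_z^{A,\eta}|S-\bar S|^j\leq C_j|z|^{j/2}$ for all $j\geq1$. So Lemma~\ref{lem:fluct} of the Appendix applies to $S$, with $n=|z|$.

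\begin{lemma}\label{lem:overlap}
The kernel $R-P$ is non-negative. For each $k\geq0$ and $g(y)=(1+|y|)^k$,
\[
(R-P)(f_\eta g)(z)\leq Ce^{-c|z|}\sum_{A\in\A}f_{F_A(\eta)}(z).
\]
\end{lemma}

\begin{proof}
There is always a matrix $A^0\in\A$ such that $\xi(W_1)=W_1A^0$, so $R-P\geq0$. If $A\neq A^0$, we can replace one column of $A$ by that of $A^0$ to get $A'\neq A$ with $W_1A'\leq W_1A$. Let $\eta'=\eta-\varepsilon\1$ with $\varepsilon>0$ small, so that $f_\eta g\leq C_\varepsilon f_{\eta'}$. Summing over the pairs $(A,A')$ which differ in exactly one column, we obtain
\[
(R-P)f_{\eta'}(z)\leq\sum_{(A,A')}\E_z\big(e^{-W_1A\eta'};\,W_1A'\leq W_1A\big)\leq\sum_{(A,A')}\prod_l\E\big(e^{-V_l(A+A')\eta'/2}\big)^{z_l}.
\]
For such a pair, $V_l(A-A')\eta'=\eta'_i(a-a')\cdot V_l$ for some $i$ and distinct $a,a'\in\A_i$. By (PL), this variable is non-positive with positive probability, non-negative with positive probability, and not identically zero. So it is not constant, and the Cauchy-Schwarz inequality is strict:
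\[
\E\big(e^{-V_l(A+A')\eta'/2}\big)\leq e^{-c}\,e^{-(F_A(\eta')_l+F_{A'}(\eta')_l)/2}.
\]
By compactness, $c>0$ can be chosen independent of $\eta$ and of small $\varepsilon$. Replacing $\eta'$ by $\eta$ on the right costs a factor $e^{C\varepsilon}$. We take $\varepsilon$ small and bound the geometric mean of $f_{F_A(\eta)}$ and $f_{F_{A'}(\eta)}$ by their sum.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $g>0$ on $\N^p$ tend to $0$ at infinity. If $Pg\leq g$ outside a finite set, then $u\leq Cg$. If $Pg\geq g$ outside a finite set, then $g\leq Cu$.
\end{lemma}

\begin{proof}
Let $B\ni0$ be the finite set. Let $h=u-Cg$ in the first case and $h=g-Cu$ in the second, with $C$ so large that $h\leq0$ on $B$. Stopped on hitting $B$, $h(Z_n)$ is a bounded submartingale. If $B$ is never hit, then $|Z_n|\to\infty$ and $h(Z_n)\to0$. So the limit is always non-positive, and $h\leq0$.
\end{proof}

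Fix an integer $m\geq1$ with $\kappa^m\,\mathrm{card}\,\A<1$. Write $x^+=x+\1$ and $\varphi_\pm(t)=2\pm(1+t)^{-1/4}\in[1,3]$, and define
\[
h_\sigma^\pm(x)=\chi(x^+\cdot v_\sigma)\,\varphi_\pm(x^+\cdot\eta_\sigma),\qquad\tilde h_\sigma(x)=\frac{h_\sigma^-(x)}{x^+\cdot v_\sigma}.
\]
These functions are tame in the sense of the Appendix, uniformly in $\sigma$. The function $\tilde h_\sigma$ is used only in Section~\ref{sec:equiv}.

\begin{lemma}\label{lem:barrier}
Let $Y$ be a random vector in $\N^p$, independent of $S$, with $\E|Y|^j\leq C_j$ for all $j$. There exists $L$, which depends on $Y$ only through the $C_j$, such that for $|z|>L$,
\begin{gather*}
\E_z^{A,\eta_\sigma}h_\sigma^-(S)\leq(1-c|z|^{-1/4})h^-_{A\sigma}(z),\qquad
\E_z^{A,\eta_\sigma}h_\sigma^+(S)\geq(1+c|z|^{-1/4})h^+_{A\sigma}(z),\\
\E_z^{A,\eta_\sigma}\tilde h_\sigma(S+Y)\leq(1-c|z|^{-1/4})\tilde h_{A\sigma}(z).
\end{gather*}
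\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fluct}(a), we may replace $S$ and $S+Y$ by $\bar S=zM_A(\eta_\sigma)$ at the cost of a factor $1+O(|z|^{-1/2})$. Since $\bar S\cdot v_\sigma=z\cdot v_{A\sigma}$, we have $\bar S^+\cdot v_\sigma=(1+O(|z|^{-1}))\,z^+\cdot v_{A\sigma}$. By~\eqref{eq:M}, $\bar S\cdot\eta_\sigma\leq\kappa z\cdot\eta_{A\sigma}$, so that for large $z$
\[
(1+\bar S^+\cdot\eta_\sigma)^{-1/4}\geq(1+z^+\cdot\eta_{A\sigma})^{-1/4}+c|z|^{-1/4}.
\]
The term $c|z|^{-1/4}$ dominates the errors.
\end{proof}

Let us now prove Theorem~\ref{thm:order}. Set $N^\pm=\sum_\sigma f_{\eta_\sigma}h_\sigma^\pm$. By~\eqref{eq:v} and the choice of $m$, we have $\sum_\sigma h^\pm_\sigma(z)\leq C|z^+|^m$. So $N^\pm$ is finite and tends to $0$ at infinity. Clearly $N^\pm\asymp N$ on $\N^p\setminus\{0\}$.

By~\eqref{eq:tilt} and Lemma~\ref{lem:barrier}, $PN^-\leq RN^-\leq N^-$ for $|z|>L$. Hence $u\leq CN^-$.

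For the converse, note that $h_\sigma^\pm(y)\leq C\chi(|v_\sigma|)(1+|y|)^m$ and $\chi(|v_\sigma|)\leq Ch^\pm_{A\sigma}(z)$. Lemma~\ref{lem:overlap} therefore gives
\begin{equation}\label{eq:RP}
(R-P)N^\pm(z)\leq Ce^{-c|z|}\sum_{|\sigma|\geq2}f_{\eta_\sigma}(z)h_\sigma^\pm(z).
\end{equation}
Together with Lemma~\ref{lem:barrier}, this yields, for $|z|>L$,
\[
PN^+(z)\geq\big(1+c|z|^{-1/4}-Ce^{-c|z|}\big)\sum_{|\sigma|\geq2}f_{\eta_\sigma}(z)h_\sigma^+(z).
\]
Since $\eta_{AA}<\eta_A$, the words of length one contribute a fraction $O(e^{-c|z|})$ of $N^+(z)$. Hence $PN^+\geq N^+$ outside a finite set, and $N^+\leq Cu$. We have proved that $u\asymp N^\pm$ on $\N^p$.

In particular, $u(z)\leq C|z|^m\exp(-\inf_\sigma z\cdot\eta_\sigma)$ for $z\neq0$. Applying this to $kz$ gives $I(z)\geq\inf_\sigma z\cdot\eta_\sigma$, and the reverse inequality was noted above.

\section{Proof of Theorem~\ref{thm:equiv}}
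\label{sec:equiv}

We first write $u$ exactly as a sum over words. We then show that the coefficient of $f_{\eta_\sigma}(z)$ depends, up to a small error, only on $z\cdot v_\sigma$ and on the end of $\sigma$. We take $L$ as in Lemma~\ref{lem:barrier}, for the vectors $Y$ of Step~2, whose moment bounds do not depend on $L$.

\medskip\noindent\textit{Step 1. An exact expansion.} Let $R_Lg(z)=\1_{|z|>L}Rg(z)$ and $\Theta=(u-R_Lu)/N^-$. Since $Pu=u\leq CN^-$, \eqref{eq:RP} shows that $|\Theta(z)|\leq Ce^{-c|z|}$. Define functions $\Omega_\sigma$ on $\N^p$ by $\Omega_A=\Theta h_A^-$ and
\begin{equation}\label{eq:rec}
\Omega_{A\sigma}(z)=\Theta(z)h^-_{A\sigma}(z)+\1_{|z|>L}\,\E_z^{A,\eta_\sigma}\Omega_\sigma(S).
\end{equation}
Choose $K$ such that $|\Theta(z)|\leq K$ for all $z$, and $|\Theta(z)|\leq Kc|z|^{-1/4}$ for $|z|>L$, with $c$ as in Lemma~\ref{lem:barrier}. That lemma gives, by induction on $|\sigma|$,
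\begin{equation}\label{eq:bound}
|\Omega_\sigma|\leq Kh_\sigma^-.
\end{equation}
By~\eqref{eq:tilt}, the absolutely convergent series $\tilde u=\sum_\sigma f_{\eta_\sigma}\Omega_\sigma$ solves $\tilde u=\Theta N^-+R_L\tilde u$. So does $u$. Hence
\[
|u-\tilde u|=|R_L^n(u-\tilde u)|\leq CR_L^nN^-\leq C\sum_{|\sigma|>n}f_{\eta_\sigma}h_\sigma^-\xrightarrow[n\to\infty]{}0,
\]
and we conclude that
\begin{equation}\label{eq:exact}
u=\sum_\sigma f_{\eta_\sigma}\Omega_\sigma.
\end{equation}

\medskip\noindent\textit{Step 2. A gradient estimate.} We claim that, for some $K'$ and all $\sigma$, $z$ and $l$,
\begin{equation}\label{eq:grad}
|\Omega_\sigma(z+e_l)-\Omega_\sigma(z)|\leq K'(v_\sigma)_l\,\tilde h_\sigma(z)\asymp\frac{h_\sigma^-(z)}{|z^+|}.
\end{equation}
For $K'$ large, this holds when $|z|\leq L$ by~\eqref{eq:bound}, and when $|\sigma|=1$ by the bound on $\Theta$. Assume it for $\sigma$, and let $|z|>L$. Under $\E^{A,\eta_\sigma}_{z+e_l}$, the sum is distributed as $S+X_l$, where $S$ corresponds to $z$ and $X_l$ is independent of $S$. Write $X_l=e_{i_1}+\dots+e_{i_{|X_l|}}$, and let $Y_j$ be the sum of the first $j-1$ terms. Telescoping gives
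\[
\E|\Omega_\sigma(S+X_l)-\Omega_\sigma(S)|\leq K'\,\E\sum_{j=1}^{|X_l|}(v_\sigma)_{i_j}\tilde h_\sigma(S+Y_j)=K'(v_{A\sigma})_l\,\E\tilde h_\sigma(S+Y).
\]
Here $Y$ is independent of $S$, with law
\[
\P(Y=y)=\frac1{(v_{A\sigma})_l}\,\E\sum_j(v_\sigma)_{i_j}\1_{Y_j=y}.
\]
This is a probability because $\E(X_l\cdot v_\sigma)=(v_{A\sigma})_l$, and $\E|Y|^j\leq C\,\E|X_l|^{j+1}$ by~\eqref{eq:v}. By~\eqref{eq:rec} and Lemma~\ref{lem:barrier},
\[
|\Omega_{A\sigma}(z+e_l)-\Omega_{A\sigma}(z)|\leq\big(C|z|e^{-c|z|}+K'(1-c|z|^{-1/4})\big)(v_{A\sigma})_l\,\tilde h_{A\sigma}(z).
\]
The first factor is at most $K'$ if $K'$ is large enough, independently of $\sigma$. This proves~\eqref{eq:grad}.

\medskip\noindent\textit{Step 3. Loss of memory.} Set $\Omega_\sigma(x)=\Omega_\sigma(\lfloor x\rfloor)$ for $x\in\R_+^p$. For $|x|$ bounded away from $0$,
\[
|\Omega_{A\sigma}(x)-\Omega_\sigma(xM_A(\eta_\sigma))|\leq C|x|^{-1/2}\chi(x\cdot v_{A\sigma}).
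\]
For large $x$ this follows from~\eqref{eq:rec}, \eqref{eq:grad} and Lemma~\ref{lem:fluct}(b), and for bounded $x$ from~\eqref{eq:bound}.

Call \emph{reduction} the passage from the pair $(A\sigma,x)$ to the pair $(\sigma,xM_A(\eta_\sigma))$. For a pair $(\sigma,x)$, a reduction preserves $t=x\cdot v_\sigma$, multiplies $x\cdot\eta_\sigma\asymp|x|$ by at most $\kappa$, and multiplies $|x|$ by at least $c$. The errors above thus form a geometric series. If successive reductions lead from $(\sigma,x)$ to $(\tau',y)$ with $|y|\geq c$, we get
\begin{equation}\label{eq:red}
|\Omega_\sigma(x)-\Omega_{\tau'}(y)|\leq C|y|^{-1/2}\chi(t).
\end{equation}

We claim that there exist $\beta<1$ and $\varepsilon>0$ with the following property. Let $\sigma$ and $\sigma'$ end with the same word $\tau$, and let $x\cdot v_\sigma=x'\cdot v_{\sigma'}=t\geq|v_\tau|$. Then
\begin{equation}\label{eq:memory}
|\Omega_\sigma(x)-\Omega_{\sigma'}(x')|\leq C\big(\beta^{|\tau|}+(|v_\tau|/t)^\varepsilon\big)\chi(t).
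\end{equation}
To see this, put $\varrho=t/|v_\tau|$ and reduce both pairs until the word is $\tau$. By~\eqref{eq:v}, both vectors then have norm $\asymp\varrho$. Perform $j=\min(|\tau|-1,\lfloor\varepsilon_0\log\varrho\rfloor)$ further reductions, leading to $(\tau',y)$ and $(\tau',y')$. We choose $\varepsilon_0$ so small that $|y|,|y'|\geq c\varrho^{1/2}$.

The last $j$ matrices are the same for both pairs, and their entries lie in $[c,C]$. By Birkhoff's theorem~\cite{Birkhoff}, such matrices send the cone into a bounded set for Hilbert's projective metric, and contract this metric by a uniform factor $\beta<1$. So, if $j\geq1$, the ratios $y_i/y'_i$ agree up to a factor $e^{C\beta^j}$. Since $y\cdot v_{\tau'}=y'\cdot v_{\tau'}$, they all lie in $[e^{-C\beta^j},e^{C\beta^j}]$. By~\eqref{eq:grad} and Lemma~\ref{lem:fluct}(b),
\[
|\Omega_{\tau'}(y)-\Omega_{\tau'}(y')|\leq C(\varrho^{-1/2}+\beta^j)\chi(t).
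\]
For $j=0$ the same bound follows from~\eqref{eq:bound}. Together with~\eqref{eq:red}, this proves~\eqref{eq:memory}.

\medskip\noindent\textit{Step 4. Conclusion.} For $\alpha\in\A^{-\N}$, let $\tau_n$ be the word formed by its last $n$ letters, and set
\[
\omega(\alpha,t)=\lim_{n\to\infty}\Omega_{\tau_n}\big(t\1/|v_{\tau_n}|\big).
\]
By~\eqref{eq:memory} and~\eqref{eq:v}, this limit exists and is continuous in $\alpha$. By~\eqref{eq:grad}, it is locally Lipschitz in $t$, uniformly in $\alpha$. By~\eqref{eq:bound}, $|\omega(\alpha,t)|\leq C\chi(t)$. Taking $\tau=\sigma$ in~\eqref{eq:memory}, and letting $\sigma'$ run through the final segments of $\bar\sigma$, we get for large $z$
\[
|\Omega_\sigma(z)-\omega(\bar\sigma,z\cdot v_\sigma)|\leq C\big(\beta^{|\sigma|}+|z|^{-\varepsilon}\big)\chi(z\cdot v_\sigma).
\]
In view of~\eqref{eq:exact} and $N\asymp u$, it remains to show that, for some $\varepsilon_1>0$, the words of length at most $\varepsilon_1\log|z|$ contribute negligibly to $N(z)$.

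Fix $A\in\A$. We have $\eta_\sigma-\eta_{\sigma A}\geq c^{|\sigma|}\1$. This is clear for $|\sigma|=1$, and follows in general from~\eqref{eq:M} and the mean value theorem. If $\varepsilon_1$ is small, $z$ is large and $|\sigma|\leq\varepsilon_1\log|z|$, then $z\cdot(\eta_\sigma-\eta_{\sigma A})\geq|z|^{1/2}$ and, by~\eqref{eq:v}, $z\cdot v_{\sigma A}\geq1$. The term of $N(z)$ indexed by $\sigma$ is then at most $e^{-|z|^{1/2}}$ times the term indexed by $\sigma A$. So these words contribute at most $e^{-|z|^{1/2}}N(z)$, and Theorem~\ref{thm:equiv} is proved.

\section{Proof of Theorem~\ref{thm:explicit}}
\label{sec:explicit}

For $A\in\A^*$, \eqref{eq:M} gives $M_A(\eta^*)\eta^*\leq\kappa\eta^*$, so $\rho_A\leq\kappa<1$. Write $M_A(\eta^*)=\rho_AM$, where $M$ is a positive matrix with $Mv=v$. Let $\pi>0$ satisfy $\pi M=\pi$ and $\pi\cdot v=1$. We set $r=u/f_{\eta^*}$, and $r(x)=r(\lfloor x\rfloor)$ for $x\in\R_+^p$.

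\medskip\noindent\textit{Step 1. Order of magnitude.} Let $g\geq0$ have at most polynomial growth. For $A\notin\A^*$, \eqref{eq:tilt} and (O) give $P_A(f_{\eta^*}g)=O(e^{-c|z|}f_{\eta^*})$. With Lemma~\ref{lem:overlap}, we obtain
\begin{equation}\label{eq:star}
\frac{P(f_{\eta^*}g)(z)}{f_{\eta^*}(z)}=\sum_{A\in\A^*}\E_z^{A,\eta^*}g(S)+O(e^{-c|z|}).
\end{equation}
Take $g^\pm(x)=(x^+\cdot v)^\delta\varphi_\pm(x^+\cdot\eta^*)$. For $A\in\A^*$ we have $\bar S\cdot v=\rho_Az\cdot v$ and $\bar S\cdot\eta^*\leq\kappa z\cdot\eta^*$. The proof of Lemma~\ref{lem:barrier} then gives, for large $z$,
\[
\E_z^{A,\eta^*}g^-(S)\leq\rho_A^\delta(1-c|z|^{-1/4})g^-(z),\qquad\E_z^{A,\eta^*}g^+(S)\geq\rho_A^\delta(1+c|z|^{-1/4})g^+(z).
\]
Since $\sum_{A\in\A^*}\rho_A^\delta=1$, Lemma~\ref{lem:comp} applies to $f_{\eta^*}g^\pm$ and yields $r(z)\asymp|z^+|^\delta$.

\medskip\noindent\textit{Step 2. Regularity.} Let $d_\sigma=\eta_\sigma-\eta^*$. We have $d_A>0$, because $\eta_A>F_A(\eta^*)\geq\eta^*$, and
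\[
d_{A\sigma}=\big(F_A(\eta_\sigma)-F_A(\eta^*)\big)+\big(F_A(\eta^*)-\eta^*\big).
\]
The first bracket is the image of $d_\sigma$ by a matrix with entries in $[c,C]$. The second is zero or one of finitely many positive vectors. Hence $d_\sigma>0$ and $(d_\sigma)_l\asymp|d_\sigma|\leq C$, which implies $|d_\sigma|e^{-z\cdot d_\sigma/2}\leq C/|z^+|$. Let $y=\lfloor z/2\rfloor$. By~\eqref{eq:exact}, \eqref{eq:bound} and~\eqref{eq:grad},
\begin{align*}
|r(z+e_l)-r(z)|&\leq C\sum_\sigma e^{-z\cdot d_\sigma}h_\sigma^-(z)\Big(|d_\sigma|+\frac1{|z^+|}\Big)\\
&\leq\frac C{|z^+|}\sum_\sigma e^{-y\cdot d_\sigma}h_\sigma^-(y)\leq\frac{Cr(y)}{|z^+|}\leq C|z^+|^{\delta-1},
\end{align*}
where we used $N^-\leq Cu$ and Step~1.

Set $\bar r(x)=r(x)/(x\cdot v)^\delta$, so that $\bar r(x)\asymp1$ for $|x|\geq c$. By Lemma~\ref{lem:fluct}(b), if $x$ and $x'$ have comparable coordinates and $|x|\geq c$, then
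\begin{equation}\label{eq:lip}
|\bar r(x)-\bar r(x')|\leq C(1+|x-x'|)/|x|.
\end{equation}
The same lemma gives $\E_z^{A,\eta^*}r(S)=r(\rho_AzM)+O(|z|^{\delta-1/2})$ for $A\in\A^*$. Taking $g=r$ in~\eqref{eq:star}, we deduce that
\begin{equation}\label{eq:renewal}
\bar r(x)=\sum_{A\in\A^*}\rho_A^\delta\,\bar r(\rho_AxM)+O(|x|^{-1/2})\qquad\text{as }|x|\to\infty.
\end{equation}

\medskip\noindent\textit{Step 3. A renewal equation.} Let $\Phi(t)=\bar r(e^t\pi)\1_{t\geq0}$. By~\eqref{eq:renewal},
\[
\Phi(t)=\sum_{A\in\A^*}\rho_A^\delta\,\Phi(t-|\log\rho_A|)+\zeta(t),
\]
where $\zeta$ vanishes on $(-\infty,0)$, is piecewise continuous and is $O(e^{-t/2})$. So $\zeta$ is directly Riemann integrable, and the key renewal theorem~\cite[Section~XI.1]{Feller} applies. If the $\log\rho_A$ generate a dense subgroup of $\R$, then $\Phi$ converges to a constant $\Pi$. If they generate $d\mathbb Z$ with $d>0$, then $\Phi(t+nd)$ converges for each $t$ to a $d$-periodic function $\Pi(t)$. By~\eqref{eq:lip}, $|\Phi(t)-\Phi(t')|\leq C(|t-t'|+e^{-t})$ for $t,t'\geq0$ with $|t-t'|\leq1$. Thus in both cases $\Pi$ is Lipschitz and $\Phi(t)-\Pi(t)\to0$ as $t\to\infty$. Moreover $\Pi>0$ by Step~1.

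Fix $n\geq1$. By the Perron-Frobenius theorem, $zM^n=(z\cdot v)\pi+O(\beta^n|z|)$ for some $\beta<1$. Iterate~\eqref{eq:renewal} $n$ times and use~\eqref{eq:lip}. As $|z|\to\infty$, we get
\begin{align*}
\bar r(z)&=\sum_{A_1,\dots,A_n\in\A^*}(\rho_{A_1}\cdots\rho_{A_n})^\delta\,\Phi\big(\log(\rho_{A_1}\cdots\rho_{A_n}\,z\cdot v)\big)+O(\beta^n)+o(1)\\
&=\Pi(\log(z\cdot v))+O(\beta^n)+o(1),
\end{align*}
where the constant in $O(\beta^n)$ does not depend on $n$. Letting $n\to\infty$ proves the equivalent.

\medskip\noindent\textit{Step 4. Proof of~\eqref{eq:iid}.} We have $\hP_z(Z_1=W_1A)\leq P_Au(z)/u(z)$. By the previous steps and the periodicity of $\Pi$, the right-hand side tends to $\rho_A^\delta$ if $A\in\A^*$, and to $0$ otherwise. These limits sum to $1$, and the events $\{Z_1=W_1A\}$ cover the whole space. So~\eqref{eq:iid} holds for $n=1$. Next, \eqref{eq:star} with $g(y)=r(y)\1_{|y|\leq K}$ shows that $\hP_z(|Z_1|\leq K)\to0$ for every $K$. The general case follows by induction, using the Markov property under $\hP_z$. This concludes the proof of Theorem~\ref{thm:explicit}.

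\appendix

\section{A fluctuation estimate for slowly varying functions}

For $x,y\in\R_+^p$, recall that $x^+=x+\1$, and let $\Lambda(x,y)=\max_i\max(x_i^+/y_i^+,\,y_i^+/x_i^+)$. We say that $g:\R_+^p\to(0,\infty)$ is \emph{tame} of order $k\in\N$ if $g(x)\leq\Lambda(x,y)^kg(y)$ for all $x,y$. Products and real powers of tame functions are tame. For $v>0$, the functions $x^+\cdot v$, $\chi(x^+\cdot v)$ and $\varphi_\pm(x^+\cdot v)$ are tame, of an order which does not depend on $v$.

\begin{lemma}\label{lem:fluct}
Let $n\geq1$, let $\bar S\in[cn,Cn]^p$, and let $S$ be a random vector in $\N^p$ such that $\E|S-\bar S|^j\leq C_jn^{j/2}$ for all $j\geq1$. Let $g$ be tame of order $k$. The following bounds hold with constants which depend only on $p$, $k$ and the constants above.
\begin{itemize}
\item[(a)] We have $\E|g(S)-g(\bar S)|\leq Cn^{-1/2}g(\bar S)$.
\item[(b)] Let $f:\N^p\to\R$ satisfy $|f(y+e_l)-f(y)|\leq g(y)$ for all $y$ and $l$, and set $f(x)=f(\lfloor x\rfloor)$ for $x\in\R_+^p$. Then
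\[
|f(x)-f(y)|\leq C(1+|x-y|)\Lambda(x,y)^kg(y)\qquad\text{for all }x,y\in\R_+^p,
\]
and $\E|f(S)-f(\bar S)|\leq Cn^{1/2}g(\bar S)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda(S,\bar S)$ and $\Delta=\max_i|S_i-\bar S_i|/\bar S_i^+$, so that $\E\Delta^j=O(n^{-j/2})$ for all $j\geq1$. If $\Delta\leq1/2$, then $\Lambda\leq1+2\Delta$. Otherwise $\Lambda\leq Cn\Delta$. Hence
\[
\Lambda^k-1\leq C\Delta+Cn^k\Delta^{2k+1},
\]
and $\E(\Lambda^k-1)\leq Cn^{-1/2}$. This proves (a), since $|g(S)/g(\bar S)-1|\leq\Lambda^k-1$.

For (b), join $\lfloor x\rfloor$ to $\lfloor y\rfloor$ by a shortest lattice path. It has at most $|x-y|+p$ steps, and each of its vertices $w$ satisfies $\Lambda(w,y)\leq2\Lambda(x,y)$. This gives the first bound. The second follows from the Cauchy-Schwarz inequality and $\E\Lambda^{2k}\leq C$.
\end{proof}

\end{document}
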